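\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\smm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{A short proof of the line-complexity dichotomy\\ for interval-minor patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider 01-matrices that avoid a pattern $P$ as an interval minor and are
maximal with this property. Jel\'inek and Ku\v{c}era proved that the rows of
such matrices have a bounded number of runs of 0-entries if and only if $P$
contains no non-monotone $3\times3$ permutation matrix. Their proof of
boundedness classifies the admissible patterns and treats the resulting shapes
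by several different criteria.

We give a short, self-contained proof that needs no such classification.
Patterns with two nonempty rows are handled by a pigeonhole argument, and all
the others by one construction, which splices two almost complete copies of $P$
into a complete one.
\end{abstract}

\section{Introduction}

Throughout this paper, a \emph{matrix} has entries from $\{0,1\}$. The extremal
theory of such matrices asks how many 1-entries are compatible with the absence
of a given submatrix. F\"uredi and Hajnal~\cite{fh} studied this question
systematically, and Marcus and Tardos~\cite{mt} showed that the answer is linear
when a permutation matrix is forbidden.

Fox~\cite{fox} introduced a coarser containment relation, that of \emph{interval
minors}, in which neighbouring rows or columns may be merged. Avoiding a fixed
interval minor always forces a linear bound on the number of 1-entries. To tell
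patterns apart, Jel\'inek and Ku\v{c}era~\cite{jk} therefore looked at the
structure of the \emph{critical} avoiders, those to which no further 1-entry can
be added; see also Ku\v{c}era's thesis~\cite{kucera} on classes closed under
interval minors. The corresponding notion for submatrices is known as
saturation~\cite{fk}.

The main theorem of~\cite{jk} is a dichotomy governed by the set $\cQ$ of the
four non-monotone $3\times 3$ permutation matrices, which we draw with dots for
1-entries:
\[
Q_1=\smm{ &\bullet& \\\bullet& & \\ & &\bullet},\quad
Q_2=\smm{ &\bullet& \\ & &\bullet\\\bullet& & },\quad
Q_3=\smm{\bullet& & \\ & &\bullet\\ &\bullet& },\quad
Q_4=\smm{ & &\bullet\\\bullet& & \\ &\bullet& }.
\]
If $P$ avoids all four, then each row of a critical $P$-avoider has a bounded
number of runs of 0-entries. Otherwise this number can be linear in the size of
the matrix.

Nearly all the work in~\cite{jk}, which contains the only proof known to us,
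goes into the first assertion. The $\cQ$-avoiding patterns are sorted into
shapes by means of the K\H{o}nig--Egerv\'ary theorem, a decomposition into
monotone walks and a case analysis. Four criteria for individual 1-entries, most
of them with several variants, are then matched against these shapes. We replace
the classification and the four criteria by a single splicing construction. The
hypothesis on $P$ enters only through one rule about triples of 1-entries
(Observation~\ref{obs-between}), and no outside result is used.

Several ingredients come from~\cite{jk}, whose results we cite by their numbers
in the arXiv version. The construction for the unbounded case is that of their
Theorem~3.4. Treating one 1-entry of $P$ at a time is their idea, and our
Lemma~\ref{lem-witness} is a form of their Lemma~3.7. Our
Lemma~\ref{lem-tworows} adapts their Lemma~3.14. Finally, their Lemmas~3.10
and~3.11 combine two embeddings for patterns of special shapes, and are the
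models for our splicing and merging. What is new is that one such operation
suffices for every $\cQ$-avoiding pattern with three or more nonempty rows, and
that this can be checked directly (Lemmas~\ref{lem-structure}
and~\ref{lem-exists}).

Section~\ref{sec-prelims} fixes the terminology, Section~\ref{sec-line} states
and proves the theorem, and Section~\ref{sec-further} closes with a question
about the bounds.

\section{Preliminaries}\label{sec-prelims}

\paragraph{Basic notation.}
We write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. Rows are numbered from
the top and columns from the left, and $(i,j)$ is the entry in row $i$ and
column~$j$. A row is \emph{nonempty} if it has a 1-entry. The pattern $P$ always
has $k$ rows and $\ell$ columns, and $|P|$ is the number of its 1-entries.

\paragraph{Chains.}
For nonempty finite sets of integers, $A<B$ means $\max A<\min B$. A
\emph{chain} is a sequence $X$ of such sets with $X_1<X_2<\dots<X_k$.

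Given finitely many chains of length $k$ and an index $i$, let $U$ be the union
of their $i$-th sets. Choose chains $S$ and $T$ among them with
$\min S_i=\min U$ and $\max T_i=\max U$. Then
\[
S_1,\dots,S_{i-1},\ U,\ T_{i+1},\dots,T_k
\]
is again a chain. We say that it arises by \emph{merging at~$i$}.

\paragraph{Interval minors.}
A \emph{grid} in a matrix $M$ is a pair $(X,Y)$, where $X$ is a chain of $k$
sets of row indices and $Y$ is a chain of $\ell$ sets of column indices. It
\emph{realises} the entry $(i,j)$ of $P$ if $M$ has a 1-entry in
$X_i\times Y_j$. The matrix $M$ \emph{contains} $P$ (as an interval minor) if
some grid realises all the 1-entries of~$P$. The sets of a grid can always be
enlarged to intervals that partition the rows and the columns, so this agrees
with the definition by contractions in~\cite{fox,jk}.

If $M$ does not contain $P$, it is a \emph{$P$-avoider}. A $P$-avoider is
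\emph{critical} if turning any one of its 0-entries into a 1-entry yields a
matrix containing~$P$.

A pattern contains some member of $\cQ$ exactly when it has three 1-entries, in
distinct rows and distinct columns, that are not arranged monotonically. This
gives the following rule.

\begin{obs}\label{obs-between}
Suppose that $P$ avoids all the members of~$\cQ$. Let $p,q,s$ be 1-entries of
$P$ such that the column of $q$ is strictly between the columns of $p$ and~$s$.
If $p$ and $s$ are in different rows, then the row of $q$ is weakly between the
rows of $p$ and~$s$.
\end{obs}

We call this \emph{betweenness for $p,q,s$}.

\section{Line complexity}\label{sec-line}

A \emph{0-run} of a row is a maximal interval of 0-entries in it, which we
identify with its set of columns. The \emph{complexity} of a row is the number
of its 0-runs. Following~\cite{jk}, we call $P$ \emph{row-bounding} if the rows
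of all critical $P$-avoiders have bounded complexity; in other words, the class
of $P$-avoiders is row-bounded.

\begin{thm}[Jel\'inek and Ku\v{c}era {\cite[Theorem 3.1]{jk}}]\label{thm-main}
A pattern is row-bounding if and only if it avoids $Q_1$, $Q_2$, $Q_3$ and $Q_4$
as interval minors.
\end{thm}

Since $\cQ$ is closed under transposition, the same statement follows for
columns. The two implications are Theorems~\ref{thm-lower} and~\ref{thm-upper}
below. In proving them we may reverse the order of the rows, or of the columns,
in $P$ and its avoiders simultaneously. These reflections preserve $\cQ$ and the
complexity of rows.

\subsection{Non-row-bounding patterns}

\begin{thm}\label{thm-lower}
If $P$ contains a member of $\cQ$, then for every $n\ge\max\{k,\ell\}$ some
critical $n\times n$ $P$-avoider has a row of complexity at least
$p=\lfloor n/\max\{k,\ell\}\rfloor$.
\end{thm}

\begin{proof}
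After reflections, $P$ contains $Q_1$. It thus has 1-entries $e_1=(r_1,c_2)$,
$e_2=(r_2,c_1)$ and $e_3=(r_3,c_3)$ with $r_1<r_2<r_3$ and $c_1<c_2<c_3$. Put
$h=r_3-r_1$ and $s=c_3-c_1+1$.

The \emph{core} of an $n\times n$ matrix will be the rectangle
$[r_1,n-k+r_3]\times[c_1,n-\ell+c_3]$. It has at least $1+ph$ rows and at least
$ps$ columns. Among its rows below $r_1$, choose intervals $A_p<\dots<A_1$ of
size~$h$. Among its columns, choose intervals $C_1<\dots<C_p$ of size~$s$, and
put $j_t=\min C_t+c_2-c_1$. Let the 1-entries of $M$ be the entries outside the
core, the entries of the blocks $A_t\times C_t$, and the entries of row $r_1$
other than $(r_1,j_1),\dots,(r_1,j_p)$.

Suppose that a grid realises $e_1,e_2,e_3$ by 1-entries $f_1,f_2,f_3$ of~$M$.
As the sets of a grid are nonempty, $f_1,f_2,f_3$ lie in the core, and their
horizontal and vertical distances are at least those of $e_1,e_2,e_3$. Both
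$f_2$ and $f_3$ are below $f_1$, so they lie in blocks. Since $f_3$ is below and
to the right of $f_2$, they lie in the same block $A_t\times C_t$, and hence in
its first and last column. This puts $f_1$ in column~$j_t$. Also, $f_1$ is at
least $h$ rows above $f_3$, and so above~$A_t$. The core has no such 1-entry, so
$M$ avoids~$P$.

Turning $(r_1,j_t)$ into a 1-entry creates a $k\times\ell$ submatrix full of
1-entries. Its rows are $r_1$, those in $A_t$ and those missing the core, and
its columns are those in $C_t$ and those missing the core. Hence, if we add
1-entries to $M$ until it becomes a critical $P$-avoider, row $r_1$ does not
change. This row has $p$ pairwise non-adjacent 0-entries.
\end{proof}

\subsection{Row-bounding patterns}

Fix a pattern $P$, a $P$-avoider $M$ and a row $r$ of~$M$. All 0-runs below are
0-runs of row~$r$.

\paragraph{Witnesses.}
Let $e=(a,b)$ be a 1-entry of~$P$. An \emph{$e$-witness} for a 0-run $z$ is a
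grid $(X,Y)$ with $r\in X_a$ and $Y_b\subseteq z$ that realises every 1-entry of
$P$ other than~$e$.

\begin{lemma}\label{lem-witness}
If $M$ is critical, then every 0-run $z$ has an $e$-witness for some 1-entry $e$
of~$P$.
\end{lemma}

\begin{proof}
Turn an entry $f$ of $z$ into a 1-entry, and take a grid $(X,Y)$ of intervals
that realises all the 1-entries of $P$ in the new matrix. In $M$, this grid
fails to realise some 1-entry $e=(a,b)$. Then $f\in X_a\times Y_b$, so the other
1-entries of $P$ are still realised. Moreover, $M$ has no 1-entry in
$\{r\}\times Y_b$, so the interval $Y_b$ lies within~$z$.
\end{proof}

From now on we also fix $e=(a,b)$, and \emph{witness} means $e$-witness. Our
task is to bound the number of 0-runs that have a witness. A 1-entry $(i,j)$ of
$P$ with $i\ne a$ is called \emph{left}, \emph{central} or \emph{right}
according as $j<b$, $j=b$ or $j>b$. It is \emph{upper} if $i<a$ and \emph{lower}
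if $i>a$. None of these five words applies to an entry of row~$a$. We let
$\alpha$ and $\beta$ be the columns of the first and the last 1-entry in
row~$a$, so that $\alpha\le b\le\beta$.

\paragraph{Patterns with two nonempty rows.}
These patterns are the only ones that need a separate argument.

\begin{lemma}\label{lem-tworows}
If $P$ has exactly two nonempty rows and has a right entry, then at most
$\ell^2$ 0-runs have a witness.
\end{lemma}

\begin{proof}
Let $(i,d)$ be the right entry with the smallest~$d$. If more than $\ell^2$
0-runs have a witness, then by taking every $\ell$-th of them we get
$z_1<\dots<z_{\ell+1}$, with at least $\ell$ 1-entries of row $r$ between any
two. For $t\in[\ell]$, put $W_t=[\min z_t,\ \min z_{t+1}-1]$ and let $(X^t,Y^t)$
be a witness for~$z_t$. Choose a 1-entry of $M$ in $X^t_i\times Y^t_d$ and let
$y_t$ be its column. Note that $y_t>\min z_t$.

Suppose that $y_t\in W_t$ for all~$t$. Merge $X^1,\dots,X^\ell$ at $i$ to obtain
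a chain~$X$. Then $r\in X_a$, and the grid $(X,W)$ realises every entry in rows
$a$ and $i$ of~$P$. This is impossible, as $M$ avoids~$P$.

So $y_t\ge\min z_{t+1}$ for some~$t$. Let $g_1<\dots<g_\ell$ be columns of
1-entries of row $r$ between $z_t$ and~$z_{t+1}$. In the chain $Y^t$, replace
the sets with indices $b,\dots,d$ by
\[
Y^t_b\cup\{g_b\},\ \{g_{b+1}\},\ \dots,\ \{g_{d-1}\},\ \{g_d,y_t\}.
\]
The result is a chain. Together with $X^t$, it realises $(a,b),\dots,(a,d)$ in
row $r$, and it still realises all the other 1-entries of $P$, by the choice
of~$d$. This is again impossible.
\end{proof}

\paragraph{Splicing two witnesses.}
Let $L=(X^L,Y^L)$ and $R=(X^R,Y^R)$ be witnesses for 0-runs $z_L<z_R$. A chain
$X$ of $k$ sets of rows of $M$ \emph{follows $L$ at~$i$} if
$X_i\supseteq X^L_i$, and likewise for~$R$. A \emph{splice} of $L$ and $R$ is a
triple $(X,c,d)$, where $X$ is such a chain with $r\in X_a$ and
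$1\le c\le b\le d\le\ell$, such that each 1-entry $(i,j)$ of $P$ satisfies one
of these conditions:
\begin{itemize}
\item[(S1)] $i=a$ and $c\le j\le d$;
\item[(S2)] $j\le c$, and $X$ follows $L$ at $i$;
\item[(S3)] $j\ge d$, and $X$ follows $R$ at $i$.
\end{itemize}
The three conditions say that the entry is to be supplied by row $r$, by $L$ or
by~$R$, respectively.

\begin{lemma}\label{lem-splice}
If $L$ and $R$ have a splice, then row $r$ has fewer than $\ell$ 1-entries
between $z_L$ and~$z_R$.
\end{lemma}

\begin{proof}
Let $(X,c,d)$ be a splice, and suppose that $g_1<\dots<g_\ell$ are columns of
such 1-entries. For $j\in[\ell]$, let $Y_j$ be the union of the following sets:
$Y^L_j$ if $j\le c$; $\{g_j\}$ if $c\le j\le d$; and $Y^R_j$ if $j\ge d$. From
$c\le b\le d$ we get $Y^L_c<\{g_c,\dots,g_d\}<Y^R_d$, so $Y$ is a chain. The
grid $(X,Y)$ realises the entries satisfying (S1), including $e$, in row~$r$. It
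realises every other 1-entry of $P$ in the same way as $L$ or $R$ does. Thus $M$
contains $P$, a contradiction.
\end{proof}

It remains to find a splice, and here we finally use the hypothesis on~$P$.

\begin{lemma}\label{lem-structure}
Suppose that $P$ avoids $\cQ$ and has both a left and a right entry.
\begin{itemize}
\item[(a)] A left entry and a right entry on the same side of row $a$ lie in the
same row.
\item[(b)] If $P$ has at least three nonempty rows, then all left entries are in
columns $[1,\alpha]$ and all right entries are in columns $[\beta,\ell]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is betweenness for the left entry, $e$ and the right entry.

Suppose that (b) fails. By symmetry, some right entry $v$, say in row $i$, is
strictly to the left of $e'=(a,\beta)$. We show that every 1-entry outside row
$a$ is in row $i$, so that $P$ has only two nonempty rows.

If $u$ is a left entry, betweenness for $u,v,e'$ puts $u$ and $v$ on the same
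side of row~$a$. By (a), $u$ is in row~$i$. Fix one such~$u$.

If $w$ is a right entry, apply betweenness to $u,w,e'$ when $w$ is strictly to
the left of $e'$, and to $e,v,w$ otherwise. In both cases $w$ is on the same
side of row $a$ as row $i$, and so it is in row $i$ by~(a).

If $w$ is a central entry in row $h$, betweenness for $u,w,e'$ puts $h$ weakly
between $i$ and $a$, while betweenness for $w,v,e'$ puts $i$ weakly between $h$
and~$a$. Hence $h=i$.
\end{proof}

\begin{lemma}\label{lem-exists}
Suppose that $P$ avoids $\cQ$, and that it has no right entry or has at least
three nonempty rows. Then $L$ and $R$ have a splice.
\end{lemma}

\begin{proof}
If there is no right entry, $(X^L,b,\ell)$ is a splice. If there is no left
entry, $(X^R,1,b)$ is one. We may therefore assume that both parts of
Lemma~\ref{lem-structure} apply.

Put $X_a=\{r\}$, and build $X_{a+1},\dots,X_k$ from the corresponding parts of
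$X^L$ and $X^R$ as follows.
\begin{itemize}
\item If no lower entry is right, copy $X^L$.
\item If some lower entry is right but none is left, copy $X^R$.
\item Otherwise, the lower left and lower right entries all lie in one row, by
Lemma~\ref{lem-structure}(a). Merge the two parts at the index of this row.
\end{itemize}
Build $X_1,\dots,X_{a-1}$ in the same way from the upper entries. Since $r$
belongs to both $X^L_a$ and $X^R_a$, the sequence $X$ is a chain. It has the
following property.
\begin{itemize}
\item[$(*)$] $X$ follows $L$ at the row of each left entry, $R$ at the row of
each right entry, and at least one of $L$ and $R$ at the row of each central
entry.
\end{itemize}
If there is no central entry, or if $\alpha=\beta$, then $(X,\alpha,\beta)$ is a
splice by $(*)$ and Lemma~\ref{lem-structure}(b).

So assume that there is a central entry $w$, by symmetry a lower one, and that
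row $a$ has a 1-entry $e'\ne e$. Choose a left or right entry $u$ on the
opposite side of column $b$ from $e'$, and let $i$ be its row. By betweenness
for $u$, any central entry and $e'$, all central entries are weakly between rows
$a$ and~$i$. As $w$ is lower, $i>a$, and they all lie in rows $a+1,\dots,i$. If
the lower part of $X$ was built by merging, it was merged at this~$i$. Thus in
each of the three constructions there is a $T\in\{L,R\}$ such that
\begin{itemize}
\item[$(**)$] $X$ follows $T$ at $a+1,\dots,i$, and
$\min X_{a+1}=\min X^T_{a+1}$.
\end{itemize}
Reversing the order of columns exchanges left with right and $L$ with $R$, and
preserves $(*)$ and~$(**)$. We may hence assume that $T=L$. Now the left and
central entries satisfy (S2) with $c=b$, and the right entries satisfy (S3) with
$d=\beta$. If $\alpha=b$, this shows that $(X,b,\beta)$ is a splice.

If $\alpha<b$, we must also provide for the 1-entries of row $a$ to the left
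of~$e$. For any right entry $v$, betweenness for $(a,\alpha),w,v$ shows that $v$
is lower. We may therefore replace $X_1,\dots,X_a$ by $X^L_1,\dots,X^L_a$
without losing~$(*)$. By $(**)$, the new sequence $X$ is still a chain. It
follows $L$ at $a$, so $(X,b,\beta)$ is a splice.
\end{proof}

\begin{thm}\label{thm-upper}
If $P$ avoids all the members of $\cQ$, then every row of a critical $P$-avoider
has complexity at most $|P|\,\ell^2$. Unless $P$ has exactly two nonempty rows,
the complexity is at most $|P|\,\ell$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-witness}, it suffices to bound, for each 1-entry $e$ of $P$,
the number of 0-runs of a given row that have an $e$-witness. If $P$ has exactly
two nonempty rows and a right entry, this number is at most $\ell^2$ by
Lemma~\ref{lem-tworows}. In all other cases Lemma~\ref{lem-exists} applies. By
Lemma~\ref{lem-splice}, fewer than $\ell$ 1-entries then separate the first and
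the last of these 0-runs, so there are at most $\ell$ of them.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Further directions and open problems}\label{sec-further}

Jel\'inek and Ku\v{c}era~\cite[Problem 4.6]{jk} ask how large the complexity can
be for a row-bounding pattern of a given size. In Theorem~\ref{thm-upper}, each
1-entry of $P$ accounts for at most $\ell$ 0-runs, except when $P$ has two
nonempty rows. We do not know whether this exception is necessary.

\begin{problem}
Let $P$ have $\ell$ columns and two nonempty rows, and let $e$ be a 1-entry
of~$P$. In a row of a $P$-avoider, is the number of 0-runs with an $e$-witness
always $O(\ell)$?
\end{problem}

\end{document}
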